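\documentclass[11pt]{amsart}
\usepackage{amssymb,bm,mathrsfs}
\usepackage{hyperref}

\newcommand{\iso}{\cong}
\newcommand{\kk}{{\bm{k}}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\co}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sub}{\mathscr S}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Uni}{\mathrm{U}}
\newcommand{\hw}{\widehat{\omega}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{bigtheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
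\numberwithin{equation}{subsection}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}

\title{Arithmetic volumes of unitary Shimura curves via Hecke isogenies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Howard's formula for the arithmetic volume of a unitary Shimura curve. As in the original proof, the starting point is the formula of Kudla, Rapoport, and Yang for quaternionic Shimura curves. The passage from one formula to the other is made at the generic point, and requires no description of the special fibers.
\end{abstract}

\maketitle

\section{Introduction}

Howard \cite{How} determined the arithmetic volume of the Hodge bundle on a Shimura curve of type $\mathrm{GU}(1,1)$, and the induction of Bruinier and Howard \cite{BH} starts from his formula. We give a simpler proof of it.

\subsection{Arithmetic volumes}\label{ss:volumes}

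An \emph{arithmetic surface} will mean a two-dimensional regular separated Deligne--Mumford stack $\X$, flat and of finite type over $\Z$. Write $\widehat{\Pic}(\X)$, additively, for its group of hermitian line bundles. When $\X$ is proper, each $\widehat\Omega\in\widehat{\Pic}(\X)$ has a degree $\deg_\C(\Omega)$ on the orbifold $\X(\C)$, and there is a symmetric bilinear intersection pairing $(\widehat\Omega\cdot\widehat\Omega')\in\R$; see \cite[Chapter III]{Sou} and \cite[Chapter 2]{KRY}. The \emph{arithmetic volume} is $\widehat{\vol}(\widehat\Omega)=(\widehat\Omega\cdot\widehat\Omega)$. Two standard properties will be used.
\begin{enumerate}
\item[(I1)] Pullback by a dominant morphism of connected proper arithmetic surfaces multiplies both $\deg_\C$ and the pairing by the degree of the morphism.
\item[(I2)] If $\widehat\co(c)$ is the trivial bundle with $\|1\|=e^{-c}$, then $(\widehat\Omega\cdot\widehat\co(c))=c\deg_\C(\Omega)$.
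\end{enumerate}

For an abelian scheme $A\to\X$ of relative dimension $g$, the \emph{metrized Hodge bundle} $\hw_A$ is the line bundle $\omega_A=\det\Lie(A)^{-1}$ of invariant $g$-forms, with
\[
\|s\|^2=\frac{1}{(2\pi)^g}\left|\int_{A_x(\C)}s\wedge\overline s\right|
\]
at $x\in\X(\C)$. Note that $\hw_{A\times A'}=\hw_A+\hw_{A'}$.

\subsection{Unitary Shimura curves}\label{ss:statement}

Throughout, $\kk\subset\C$ is an imaginary quadratic field whose discriminant $-d$ is odd. Let $\X_{(1,1)}$ be the moduli stack of principally polarized abelian surfaces $A$ with an action of $\co_\kk$, on which the Rosati involution is complex conjugation, such that each $a\in\co_\kk$ has characteristic polynomial $(T-a)(T-\overline a)\in\Z[T]$ on $\Lie(A)$. By work of Pappas \cite{Pap} it is an arithmetic surface.

Let $W$ be a hermitian space over $\kk$ of signature $(1,1)$ admitting a self-dual $\co_\kk$-lattice. It determines an open and closed substack $\X_W\subset\X_{(1,1)}$, whose complex points are those with $H_1(A,\Q)\iso W$. The connected components $\CC_L$ of $\X_W$ are indexed by the isometry classes of self-dual lattices $L\subset W$ (Proposition \ref{prop:components}). For $p\mid d$, put $p^\circ=p$ if $W\otimes\Q_p$ is isotropic, and $p^\circ=-p$ if it is not.

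\begin{bigtheorem}[Howard]\label{main}
Suppose $W$ is anisotropic. Every connected component $\CC_L\subset\X_W$ is proper over $\Z$, and the universal abelian surface $A\to\CC_L$ satisfies
\begin{equation}\label{degree}
\deg_\C(\omega_A)=\frac{1}{12\,|\co_\kk^\times|}\prod_{p\mid d}(1+p^\circ)
\end{equation}
and
\begin{equation}\label{volume}
\widehat{\vol}(\hw_A)=-\deg_\C(\omega_A)\left(1+\frac{2\zeta'(-1)}{\zeta(-1)}+\frac12\sum_{p\mid d}\frac{1-p^\circ}{1+p^\circ}\log(p)\right).
\end{equation}
\end{bigtheorem}

This is \cite[Theorem A]{How}. The same argument covers isotropic $W$, once $\CC_L$ has been compactified; see Theorem \ref{thm:isotropic}.

\subsection{Outline of the proof}

The lattice $L$ can be identified with an Eichler order in a quaternion algebra $B$, of level $N=d/\mathrm{disc}(B)$. A split exact sequence of modules over this order, found in \S\ref{s:lattices}, gives in \S\ref{s:unitary} an isomorphism
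\[
A\times A\iso A_0\times A_1
\]
at the geometric generic point of $\CC_L$. Here $A_0$ and $A_1$ have multiplication by a maximal order of $B$, and are related by a Hecke isogeny of level $N$. Thus
\[
4(\hw_A\cdot\hw_A)=(\hw_{A_0}\cdot\hw_{A_0})+2(\hw_{A_0}\cdot\hw_{A_1})+(\hw_{A_1}\cdot\hw_{A_1}).
\]
The outer terms are known from \cite{KRY}. The middle term is computed in \S\ref{s:quaternionic} by averaging over all the Hecke isogenies out of $A_0$. The average is easy to evaluate because the $p+1$ lines in $\F_p^2$ partition the nonzero vectors. The pieces are assembled in \S\ref{s:final}.

\subsection{Earlier work}

The plan of reducing to \cite{KRY} is Howard's, and like him we quote that formula without reproving it. Also taken from \cite{How} are the Eichler order attached to $L$, the chain of lattices in \S\ref{ss:splitting}, and the observation that $A$ is a product of two isogenous elliptic curves when $B$ is split. The dictionary between hermitian planes and quaternion algebras is classical; see \cite{Gro}.

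Howard works on the integral model of the quaternionic curve of level $N$. He compares Hodge bundles along the components of its bad fibers using Serre--Tate lifts, and intersects those components using a mass formula. He then constructs a principal polarization over the whole model, and proves that the resulting map to $\CC_L$ is finite \'etale. We need none of these steps, and accordingly do not recover that finite \'etale map. Guo \cite{Guo} also compares unitary and quaternionic curves, over totally real fields other than $\Q$ and with different lattices at the ramified primes.

Our averaging formula, Proposition \ref{prop:average}, is a version for quaternionic families of Autissier's formula \cite{Aut} for the average Faltings height of the cyclic quotients of an elliptic curve; see also \cite[\S 7]{dJ}. Its proof uses the familiar expression for the derivative of an isogeny of formal groups in terms of the kernel, as in \cite{Lub}.

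\section{Quaternionic Shimura curves}\label{s:quaternionic}

In this section we compute the intersection number of the Hodge bundles of two abelian surfaces related by a Hecke isogeny.

\subsection{Hodge bundles at the generic point}\label{ss:generic}

Fix an algebraic closure $F$ of $\Q(t)$. An $F$-point of a connected arithmetic surface is \emph{generic} if it lies over the generic point. A \emph{model} is a connected regular two-dimensional scheme $Y$, projective and flat over $\Z$, together with an embedding of its function field into $F$.

By resolution of singularities \cite{Lip}, every finitely generated subfield of $F$ is contained in the function field of a model, and any two models are dominated by a third. If $\X$ is a proper Deligne--Mumford stack over $\Z$, every point of $\X(F)$ extends to a morphism $Y\to\X$ from some model. Indeed, by Chow's lemma \cite[16.6.1]{LMB} the point lifts to a projective scheme over $\X$, and one resolves the closure of the graph of the lift.

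Over a normal noetherian integral base, a homomorphism between the generic fibers of semi-abelian schemes extends uniquely \cite[I.2.7]{FC}. So if finitely many abelian surfaces over $F$ extend to abelian schemes over a model, then after enlarging the model the extensions are unique, and any finite set of homomorphisms between them extends too. We always take $Y$ this large, and use the same letters for the extensions.

An isogeny $f:A\to A'$ then gives a section $f^*$ of $\omega_A\otimes\omega_{A'}^{-1}$ on $Y$. This section is invertible over $\Z[1/\deg f]$, and has constant norm
\begin{equation}\label{norm}
\|f^*\|=\sqrt{\deg f}.
\end{equation}
In particular $\omega_A$ and $\omega_{A'}$ have the same degree on $Y(\C)$. When that degree is nonzero, set
\[
h(A,A')=\frac{(\hw_A\cdot\hw_{A'})}{\deg_\C(\omega_A)}.
\]
By (I1) this does not depend on $Y$. It is unchanged if $A$ and $A'$ are both conjugated by an automorphism of $F$, which merely changes the embedding of the function field of $Y$. Again by (I1), if $A$ is the fiber at a generic point of an abelian scheme over a connected proper arithmetic surface, then $h(A,A)$ is the ratio $\widehat{\vol}/\deg_\C$ for the Hodge bundle on that surface.

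\subsection{The moduli problem}\label{ss:moduli}

Let $B$ be an indefinite quaternion algebra over $\Q$ of discriminant $D$, and let $\co_B$ be a maximal order. A superscript $1$ denotes the elements of reduced norm one. Strong approximation has the following standard consequences \cite[Chapter 28]{Voi}.
\begin{enumerate}
\item[(S1)] For $N$ prime to $D$, the map $\co_B^1\to(\co_B/N\co_B)^1\iso\SL_2(\Z/N\Z)$ is surjective.
\item[(S2)] (Eichler) Over an Eichler order of $B$, a locally free left or right module of rank one is free.
\end{enumerate}

Let $\HH$ be either component of $\{z\in B_\R:z^2=-1\}$; it is a copy of the upper half-plane. For $z\in\HH$ and a lattice $\Lambda\subset B$, write $A_z(\Lambda)$ for the torus $B_\R/\Lambda$, with complex structure given by right multiplication by $z$.

Let $\X_B$ be the moduli stack of abelian surfaces with an action of $\co_B$ satisfying Drinfeld's condition on the Lie algebra, which is automatic in characteristic zero. It is a connected arithmetic surface, with $\X_B(\C)=[\co_B^1\backslash\HH]$ and universal family $A_z(\co_B)$; see \cite{BC} and \cite[Chapter 3]{KRY}. For the rest of \S\ref{s:quaternionic} assume that $B$ is a division algebra, so that $\X_B$ is proper.

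\begin{theorem}[Kudla--Rapoport--Yang]\label{thm:KRY}
The metrized Hodge bundle on $\X_B$ has degree $\frac1{12}\prod_{p\mid D}(1-p)$, and the ratio of its arithmetic volume to its degree is
\[
h_B=-\left(1+\frac{2\zeta'(-1)}{\zeta(-1)}+\frac12\sum_{p\mid D}\frac{1+p}{1-p}\log(p)\right).
\]
\end{theorem}

The degree is classical, and the volume is \cite[Theorem 1.0.5]{KRY}. For the normalization of the metric see also \cite{Yua}.

\subsection{Hecke isogenies}

Fix a squarefree $N\ge1$ prime to $D$, and abbreviate
\[
\psi=\prod_{p\mid N}(p+1),\qquad c_N=\sum_{p\mid N}\frac{p-1}{p+1}\log(p).
\]
For $A_0\in\X_B(F)$, let $\Sub(A_0)$ be the set of $\co_B$-stable subgroups $C\subset A_0[N]$ of order $N^2$. Each quotient $A_0/C$ is again a point of $\X_B(F)$.

For $p\mid N$, identify $\co_{B,p}=M_2(\Z_p)$ and put $e=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$. By Morita equivalence, giving $C\in\Sub(A_0)$ is the same as giving, for every $p\mid N$, the line $eC[p]$ in the plane $eA_0[p]\iso\F_p^2$. Hence $|\Sub(A_0)|=\psi$.

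\begin{proposition}\label{prop:average}
On any sufficiently large model $Y$,
\[
\sum_{C\in\Sub(A_0)}\hw_{A_0/C}=\psi\cdot\big(\hw_{A_0}+\widehat\co(c_N)\big).
\]
\end{proposition}

\begin{proof}
Let $f_C:A_0\to A_0/C$ be the quotient map. We claim that the section $s=\bigotimes_Cf_C^*$ has the same divisor on $Y$ as the integer
\[
m=\prod_{p\mid N}p^{2\psi/(p+1)}.
\]
Granting this, $s/m$ trivializes the line bundle underlying $\psi\hw_{A_0}-\sum_C\hw_{A_0/C}$. By \eqref{norm} its norm is $N^\psi/m=\exp(\psi c_N)$, and the proposition follows.

Both $s$ and $m$ are invertible over $\Z[1/N]$. Let $V$ be the completed local ring of $Y$ at the generic point of a prime divisor of characteristic $p\mid N$. Extend its valuation $v$ to an algebraic closure of its fraction field, containing $F$, and let $\mathfrak m$ be the set of elements of positive valuation there.

The ring $\co_{B,p}=M_2(\Z_p)$ acts on the formal group of $A_0$ over $V$. That formal group is therefore $G\times G$, where $G$, the image of $e$, is a one-dimensional formal group. In the same way the formal group of $A_0/C$ is $G_C\times G_C$, and $f_C$ induces $g_C\times g_C$ for a homomorphism $g_C:G\to G_C$. After choosing coordinates, $g_C\in V[[T]]$ and
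\[
v(f_C^*)=2v(g_C'(0)).
\]

Let $g$ be one of the $g_C$, or the endomorphism $[p]$ of $G$. Its reduction modulo the maximal ideal of $V$ is nonzero, because $f_C$ and $[p]$ have finite kernel on the special fiber. By Weierstrass preparation, $g$ is a unit times a monic polynomial whose roots form the kernel of $g$ on $G(\mathfrak m)$. The roots are simple, as $g$ is a homomorphism with $g'(0)\neq0$. Therefore
\[
v(g'(0))=\sum_{x\in\ker(g),\ x\neq0}v(x).
\]
Now $\ker[p]$ is a subgroup of the plane $eA_0[p]$, and $\ker(g_C)$ is its intersection with the line $eC[p]$. A nonzero vector lies on just one of the $p+1$ lines, and so belongs to $eC[p]$ for exactly $\psi/(p+1)$ of the subgroups $C$. Hence
\[
v(s)=2\sum_Cv(g_C'(0))=\frac{2\psi}{p+1}\,v([p]'(0))=\frac{2\psi}{p+1}\,v(p)=v(m).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:hecke}
If $A_0\in\X_B(F)$ is generic and $A_1=A_0/C$ with $C\in\Sub(A_0)$, then
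\[
h(A_0,A_0)=h(A_1,A_1)=h_B,\qquad h(A_0,A_1)=h_B+c_N.
\]
\end{theorem}

\begin{proof}
The Hodge bundles of $A_0$ and $A_1$ have the same nonzero degree on a model, so $A_1$ is also generic. The first two equalities are now Theorem \ref{thm:KRY}.

Pairs $(A_0,C)$ are classified by a finite \'etale cover of $\X_{B/\Q}$. Over $\C$ its fiber is $\mathbb P^1(\Z/N\Z)$, on which the monodromy group $\co_B^1$ acts transitively by (S1). The cover is thus an irreducible curve, and so its generic $F$-points are all conjugate under $\Aut(F)$. It follows that $h(A_0,A_0/C)$ is independent of $C$. Intersecting the identity of Proposition \ref{prop:average} with $\hw_{A_0}$ and using (I2), we find $\psi\,h(A_0,A_1)=\psi\,(h_B+c_N)$.
\end{proof}

\section{Hermitian lattices and Eichler orders}\label{s:lattices}

Let $L$ be a self-dual hermitian $\co_\kk$-lattice of signature $(1,1)$, with hermitian form $\langle-,-\rangle$, and put $W=L\otimes\Q$. We do not assume here that $W$ is anisotropic.

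\subsection{Self-dual lattices}\label{ss:self-dual}

\begin{proposition}\label{prop:lattice}
There is a fractional ideal $\mathfrak a$ such that $L$ is isometric to $\co_\kk\oplus\mathfrak a$ with the form $x\overline x-y\overline y/\Nm(\mathfrak a)$. In particular, the $\co_\kk$-module underlying $L$ determines its isometry class.
\end{proposition}

\begin{proof}
Consider the quaternary quadratic form $Q(x)=\langle x,x\rangle$. The dual of $L$ for the associated bilinear form $\mathrm{Tr}_{\kk/\Q}\langle x,y\rangle$ is $\sqrt{-d}^{\,-1}L$. So the radical of this bilinear form on $L/pL$ has dimension $2$ if $p\mid d$, and $0$ otherwise. In either case $L/pL$ contains a nondegenerate plane, which represents $1$. By Hensel's lemma $Q$ represents $1$ over every $\Z_p$.

A nondegenerate indefinite integral form in at least four variables represents every nonzero integer that it represents over all $\Z_p$ \cite[Chapter 9, Theorem 1.5]{Cas}. Hence $Q(x)=1$ for some $x\in L$, and $L=\co_\kk x\oplus x^\perp$. The lattice $x^\perp$ is self-dual and negative definite of rank one, so has the stated shape. The isometry class depends only on the ideal class of $\mathfrak a\iso\bigwedge^2_{\co_\kk}L$.
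\end{proof}

Define a quaternion algebra and an order in it by
\[
B=\kk\oplus\kk j,\qquad R=\co_\kk\oplus\mathfrak aj,
\]
where $j^2=1/\Nm(\mathfrak a)$ and $ja=\overline aj$ for $a\in\kk$. The proposition identifies $L=R$ and $W=B$, with $\kk$ acting on the left and $\langle x,x\rangle=\Nrd(x)$. Thus $B$ is indefinite, it is a division algebra if and only if $W$ is anisotropic, and it ramifies at $p$ if and only if $W\otimes\Q_p$ is anisotropic.

We saw above that $R$ has index $d^2$ in its dual, so its reduced discriminant is $d$. As $d$ is squarefree, $R$ is an Eichler order \cite[Chapter 23]{Voi}. Writing $N$ for its level and $D$ for the discriminant of $B$, we have
\begin{equation}\label{signs}
d=DN,\qquad p^\circ=-p\ \text{ for }p\mid D,\qquad p^\circ=p\ \text{ for }p\mid N.
\end{equation}

Right multiplication by $b\in B^1$ is a $\kk$-linear isometry of $W$ of determinant one. Every $g\in\SU(W)$ is of this form, because $g$ is determined by the norm one vector $g(1)$. Hence $\SU(L)\iso R^1$, and likewise $\SU(W_\R)\iso B_\R^1$. The splitting $L=\co_\kk\oplus\mathfrak a$ shows that $\det:\Uni(L)\to\co_\kk^\times$ is surjective, so
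\begin{equation}\label{index}
[\Uni(L):R^1]=|\co_\kk^\times|.
\end{equation}

\subsection{A split exact sequence}\label{ss:splitting}

Choose a maximal order $\co_B\supset R$. For each $p\mid N$ identify $\co_{B,p}=M_2(\Z_p)$ so that $R_p$ consists of the matrices that are upper triangular modulo $p$. Let $\Lambda\subset R$ be the set of elements whose first column is divisible by $p$ for all $p\mid N$. It is a right ideal of $R$. It is also a left ideal of $\co_B$, of index $N^2$ and containing $N\co_B$.

\begin{proposition}\label{prop:splitting}
As right $R$-modules, $\Lambda\oplus\co_B\iso R\oplus R$.
\end{proposition}

\begin{proof}
Let $\Lambda'\subset R$ be the set of elements whose second row is divisible by $p$ for all $p\mid N$. Put $w_p=\left(\begin{smallmatrix}0&1\\p&0\end{smallmatrix}\right)$ for $p\mid N$, and $w_p=1$ otherwise. Inspecting matrix entries gives
\[
\Lambda+\Lambda'=R,\qquad(\Lambda\cap\Lambda')_p=w_pR_p,\qquad\Lambda'_p=w_p\co_{B,p}.
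\]
By (S2) we have $\Lambda\cap\Lambda'=wR$ for some $w\in B^\times$, and then $\Lambda'=w\co_B$. We obtain an exact sequence of right $R$-modules
\[
0\to wR\to\Lambda\oplus w\co_B\to R\to0,
\]
which splits because $R$ is free.
\end{proof}

\section{Unitary Shimura curves}\label{s:unitary}

We now transfer the linear algebra of \S\ref{s:lattices} to the universal abelian surface.

\subsection{Connected components}

Recall the complex uniformization \cite[\S 3]{KR}. The homology $H_1(A,\Z)$ of a complex point of $\X_{(1,1)}$ is a self-dual hermitian lattice of signature $(1,1)$. The points with homology isometric to $L$ form the orbifold quotient by $\Uni(L)$ of the disc of negative lines in $W_\R$. A negative line corresponds to the torus $W_\R/L$, with the complex structure that is $-i$ on the line and $i$ on its orthogonal complement.

This complex structure lies in $\SU(W_\R)$, and so is right multiplication by an element $z\in B_\R$ with $z^2=-1$. The disc is thereby identified with $\HH$, for one of the two choices in \S\ref{ss:moduli}. Thus
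\[
\X_{(1,1)}(\C)=\bigsqcup_L\,[\Uni(L)\backslash\HH],
\]
and the universal family on the component indexed by $L$ is $A_z(R)$.

\begin{proposition}\label{prop:components}
Each $[\Uni(L)\backslash\HH]$ is the complex fiber of a connected component $\CC_L$ of $\X_{(1,1)}$.
\end{proposition}

\begin{proof}
Left multiplication extends the action of $\co_\kk$ on $A=A_z(R)$ to an action of $R$. For $\sigma\in\Aut(\C)$ the conjugate $A^\sigma$ inherits this action, and its Tate modules are $R$-linearly isomorphic to those of $A$. So $H_1(A^\sigma,\Z)$ is locally free of rank one over $R$, and is free by (S2). It is therefore isomorphic to $L$ as an $\co_\kk$-module, and hence isometric to $L$ by Proposition \ref{prop:lattice}.

This shows that $[\Uni(L)\backslash\HH]$ is stable under $\Aut(\C)$, so descends to a connected component of the generic fiber. Since $\X_{(1,1)}$ is regular and flat over $\Z$, the closure of that component is a connected component of $\X_{(1,1)}$.
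\end{proof}

\begin{remark}
The lattice attached to $\mathfrak a$ spans a given space $W$ exactly when $\Nm(\mathfrak a)=-\det(W)$ modulo norms from $\kk^\times$. The components of $\X_W$ are thus indexed by one genus of ideal classes, as in \cite{How}.
\end{remark}

\subsection{The square of the universal abelian surface}

\begin{proposition}\label{prop:square}
For any $A\in\CC_L(F)$ there are $A_0\in\X_B(F)$, isogenous to $A$, and $C\in\Sub(A_0)$ such that
\[
A\times A\iso A_0\times(A_0/C).
\]
\end{proposition}

\begin{proof}
Embed $F$ into $\C$, and write $A_\C=A_z(R)$. Take $A_0=A_z(\Lambda)$ with its left action of $\co_B$, and take $C=\co_B/\Lambda$, so that $A_0/C=A_z(\co_B)$. The isomorphism of Proposition \ref{prop:splitting} extends to a right $B_\R$-linear automorphism of $B_\R^2$, which in particular commutes with $z$. It therefore induces the desired isomorphism over $\C$.

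Torsion points and homomorphisms of abelian varieties are unchanged by an extension of algebraically closed fields. As $A_0$ is a quotient of $A_\C$ by a finite subgroup, the whole construction descends to $F$.
\end{proof}

\begin{proposition}\label{prop:proper}
If $W$ is anisotropic, then $\CC_L$ is proper over $\Z$.
\end{proposition}

\begin{proof}
It suffices to check the valuative criterion for discrete valuation rings whose generic point maps to the generic point of $\CC_L$. The corresponding abelian surface is geometrically isogenous to a point of the proper stack $\X_B$, by Proposition \ref{prop:square}, and so acquires good reduction over a finite extension. Its principal polarization and $\co_\kk$-action extend to the resulting abelian scheme, and the conditions defining $\X_{(1,1)}$ persist by flatness.
\end{proof}

\section{Arithmetic volumes of unitary Shimura curves}\label{s:final}

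Fix a component $\CC_L\subset\X_W$, and keep the notation $B$, $R$, $D$, and $N$ of \S\ref{s:lattices}.

\subsection{The anisotropic case}\label{ss:anisotropic}

\begin{proof}[Proof of Theorem \ref{main}]
Properness is Proposition \ref{prop:proper}.

The orbifold $[R^1\backslash\HH]$ covers $\CC_L(\C)$ with degree $|\co_\kk^\times|$, by \eqref{index}. It covers $\X_B(\C)$ with degree $[\co_B^1:R^1]=\psi$, by (S1). The isogeny $A_z(R)\to A_z(\co_B)$ identifies the pullbacks of the two Hodge bundles, and so on $\CC_L(\C)$ we have
\[
\deg_\C(\omega_A)=\frac{\psi}{|\co_\kk^\times|}\cdot\frac1{12}\prod_{p\mid D}(1-p).
\]
By \eqref{signs}, this is \eqref{degree}.

Now let $A$ denote a generic point of $\CC_L(F)$, and take $A_0$ and $A_1=A_0/C$ as in Proposition \ref{prop:square}. On a sufficiently large model,
\[
2\hw_A=\hw_{A_0}+\hw_{A_1}.
\]
The three Hodge bundles have the same degree, which is nonzero by \eqref{degree}. Hence $A_0$ is generic, and Theorem \ref{thm:hecke} gives
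\[
h(A,A)=\frac{h(A_0,A_0)+2h(A_0,A_1)+h(A_1,A_1)}{4}=h_B+\frac{c_N}{2}.
\]
The left side is the ratio $\widehat{\vol}/\deg_\C$ for the Hodge bundle on $\CC_L$. By \eqref{signs}, the right side is
\[
-\left(1+\frac{2\zeta'(-1)}{\zeta(-1)}+\frac12\sum_{p\mid d}\frac{1-p^\circ}{1+p^\circ}\log(p)\right).
\]
This proves \eqref{volume}.
\end{proof}

\subsection{The isotropic case}

Assume finally that $W$ is isotropic, so that $B=M_2(\Q)$, $D=1$, and $N=d$. As in \cite[\S 5.3]{How}, let $\overline{\CC}_L$ be the normalization in $\CC_L$ of a toroidal compactification \cite{FC} of the moduli stack of principally polarized abelian surfaces. It is proper over $\Z$, and $A$ extends to a semi-abelian scheme over it. This extends $\omega_A=\det\Lie(A)^{-1}$ across the boundary.

Decomposing $R$ into its two rows writes $A_z(R)$ as a product of two families of elliptic curves over $[R^1\backslash\HH]$. The metric on $\omega_A$ therefore has logarithmic singularities at the cusps, of the kind treated by Bost \cite{Bos} and K\"uhn \cite{Kuh}. Their extension of the intersection pairing is symmetric and bilinear, satisfies (I1) and (I2), and agrees with that of \cite{BKK}. It defines $\widehat{\vol}(\hw_A)$. In \cite{How} this number is specified through its pullbacks to covers with level structure, which is equivalent by the projection formula. We recover the formulas of \cite[Theorem 5.3.2]{How}.

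\begin{theorem}\label{thm:isotropic}
If $W$ is isotropic, then \eqref{degree} and \eqref{volume} hold on $\overline{\CC}_L$, with $p^\circ=p$ for every $p\mid d$.
\end{theorem}

\begin{proof}
We may take $\co_B=M_2(\Z)$, so that $E\mapsto E\times E$ identifies the moduli stack of elliptic curves with $\X_B$. Over its Deligne--Rapoport compactification $\overline{\X}_B$ the universal $E$ extends to a semi-abelian scheme. The formula of Bost and K\"uhn \cite[\S 6]{Kuh}, written on this stack, is
\[
\deg_\C(\omega_E)=\frac1{24},\qquad\widehat{\vol}(\hw_E)=\frac{\zeta(-1)}4+\frac{\zeta'(-1)}2.
\]
Since $\hw_{E\times E}=2\hw_E$ and $\zeta(-1)=-1/12$, Theorem \ref{thm:KRY} holds on $\overline{\X}_B$ with $D=1$.

Now repeat \S\ref{s:quaternionic} and \S\ref{ss:anisotropic}, with models mapping to $\overline{\X}_B$ and $\overline{\CC}_L$, and with semi-abelian schemes in place of abelian schemes. Homomorphisms still extend over models, by \cite[I.2.7]{FC}. An isogeny $f$ of generic fibers is a factor of multiplication by $\deg f$. Its extension therefore has finite kernel on every fiber, and $f^*$ is invertible over $\Z[1/\deg f]$. The equality \eqref{norm} holds away from the cusps, where the metrics are defined. The proof of Proposition \ref{prop:average} uses only these facts and the formal groups along the identity sections, so it applies unchanged. The proofs of Theorem \ref{thm:hecke} and of the two formulas then go through word for word.
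\end{proof}

\end{document}
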